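\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\sO}{\mathcal O}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\up}[1]{\lceil #1\rceil}
\newcommand{\dn}[1]{\lfloor #1\rfloor}
\numberwithin{equation}{section}

\begin{document}

\title[Vanishing for log canonical threefolds]{On Kawamata--Viehweg vanishing for contractions of log canonical threefolds in positive and mixed characteristics}
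\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the log canonical form of the Kawamata--Viehweg vanishing theorem for every non-constant projective morphism from an excellent log canonical threefold $(X,\Delta)$ with $-(K_X+\Delta)$ relatively nef, in residue characteristic $p>7$. The morphism need not be birational or crepant, the residue fields need not be perfect, and the coefficients of $\Delta$ are arbitrary. Grauert--Riemenschneider vanishing is obtained as the case of the identity morphism. The theorem fails in characteristic $7$, and it fails for constant morphisms in characteristic $11$.
\end{abstract}

\maketitle

\section{Introduction}

In characteristic zero, Kodaira vanishing holds for every projective morphism from a log canonical pair \cite{Amb,Fuj}. In positive characteristic it already fails for smooth surfaces. Does it survive for threefolds when the log canonical divisor is non-positive? Our starting point is the following answer for certain birational morphisms.

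\begin{thm}[Arvidsson \cite{Arv}]\label{arv}
Let $(X,\Delta)$ be a log canonical threefold whose closed points have perfect residue fields of characteristic $p$. Suppose that $p>5$ and no closed point is an lc center, or that $\Delta$ has standard coefficients and $p$ exceeds a universal constant $p_0$. Then a suitable crepant dlt modification of $(X,\Delta)$ satisfies Kawamata--Viehweg vanishing, and weak Grauert--Riemenschneider vanishing holds over $(X,\Delta)$.
\end{thm}

The constant $p_0$ comes from Kawakami's theorem on log Calabi--Yau surfaces \cite{Ka1} and is not explicit. Ajit and Bhutani \cite{AB} allow coefficients in a DCC subset of $[\frac12,1]$, again for perfect residue fields of large characteristic. Grauert--Riemenschneider vanishing is also known for $p>5$ over dlt threefolds \cite{BK,Bhu} and over $F$-pure threefolds over a perfect field \cite{Ka2}. For fibrations there are results in the Fano type case; see \cite{Ber,BK,Jia}.

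We treat birational morphisms and fibrations together. Let $(X,\Delta)$ be a log canonical threefold and $f\colon X\to Z$ a projective morphism. We say that $f$ \emph{satisfies $(*)$} if $\dim f(X)>0$, the divisor $-(K_X+\Delta)$ is $f$-nef, and one of the following holds:
\begin{itemize}
\item the closed points of $Z$ have residue characteristic $p>7$;
\item they have residue characteristic $p>5$, the generic fiber of $X\to f(X)$ has dimension at most one, and no lc center maps to a closed point.
\end{itemize}
The residue fields may be imperfect. Our main result is the following.

\begin{thm}\label{main}
Suppose that $f$ satisfies $(*)$. Let $D$ be a $\Z$-divisor on $X$ such that $D-(K_X+\Delta')$ is $\Q$-Cartier and $f$-ample for some $\Q$-divisor $0\le\Delta'\le\Delta$. Then $R^qf_*\sO_X(D)=0$ for all $q>0$.
\end{thm}

This applies, for instance, to log canonical Fano contractions and to log Calabi--Yau degenerations over a discrete valuation ring (Corollary \ref{apps}). It is deduced from a statement for nef and big divisors on a resolution.

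\begin{thm}\label{res}
Suppose that $f$ satisfies $(*)$, and let $\mu\colon V\to X$ be a log resolution of $(X,\Delta)$. Let $D$ be a $\Z$-divisor and $\Theta\ge0$ a $\Q$-divisor on $V$ with $\mu_*\Theta\le\Delta$ and $\dn{\Exc(\Theta)}=0$. Suppose that $P=D-(K_V+\Theta)$ is numerically trivial over $X$, and that $P$ and its restrictions to the strata of $\dn\Theta$ are nef and big over $Z$. Then $R^q(f\circ\mu)_*\sO_V(D)=0$ for all $q>0$.
\end{thm}

The case $f=\mathrm{id}_X$ is weak Grauert--Riemenschneider vanishing (Corollary \ref{GR}). So in Theorem \ref{arv} one may take $p_0=7$, and drop the assumptions on the coefficients and on perfectness.

One would like to have Theorem \ref{main} for all $p>5$, or also when $f(X)$ is a point. Both statements are false: Example \ref{ex} gives a counterexample to the first for $p=7$, and to the second for $p=11$. We do not settle the case where $f(X)$ is a point and $p$ is large.

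The proof has three parts. First we prove vanishing for klt Calabi--Yau surfaces over any field of characteristic $p>7$. For this we combine the inseparable covers of Ekedahl \cite{Eke} with Reid's Riemann--Roch formula \cite{Rei} and a basket computation in the style of Chen--Chen \cite{CC}. Next we filter the divisor by restricting to surfaces in the closed fiber, as in \cite{HW,BK} and \cite[Proposition 8]{Arv}. Those arguments use an anti-nef divisor supported on the surfaces in question. We have no such divisor, so we change the model along the filtration by a minimal model program with scaling. Finally we treat the one-dimensional lc centers by a Frobenius argument.

\section{Preliminaries}

All schemes are quasi-projective over an excellent ring of finite Krull dimension with a dualizing complex, and their closed points have residue characteristic $p>5$. A \emph{threefold} is a normal integral scheme whose closed points all have codimension three. We follow \cite{Kol} for singularities of pairs. Boundaries are $\Q$-divisors. Log resolutions are projective and have divisorial exceptional locus; see \cite[\S2]{BMP} and \cite[\S2]{BK} for their existence and for principalization.

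We write $\Exc(\Theta)$ for the exceptional part of $\Theta$, and $H^q(Y,D)$ for $H^q(Y,\sO_Y(D))$. Note that $\{-P\}=\up P-P$. The \emph{strata} of a reduced snc divisor are the irreducible components of the intersections of one or more of its components. Before restricting a $\Q$-divisor to a subvariety near whose generic point it is Cartier, we move it by a principal divisor.

We use the following known results.

\begin{thm}\label{known}\leavevmode
\begin{enumerate}
\item \textup{(\cite{ABL}, \cite[Theorem 1.1]{Bhu})} If $S$ is a klt del Pezzo surface over a field and $A$ is an ample $\Z$-divisor, then $H^1(S,-A)=0$.
\item \textup{(\cite{BK,Bhu}; \cite[10.4]{Kol} for surfaces)} Let $\dim Y\le3$, let $P$ be $\Q$-Cartier with $(Y,\{-P\})$ klt, and let $b\colon W\to Y$ be a log resolution of this pair. Then $Rb_*\sO_W(K_W+\up{b^*P})=\sO_Y(K_Y+\up P)$.
\item \textup{(\cite[Theorem 3.3]{Ta1})} Let $g\colon S\to Z$ be a non-constant projective morphism from a regular surface to the spectrum of a complete local ring. If $P$ is $g$-nef and $g$-big and $\{-P\}$ has snc support, then $H^q(S,K_S+\up P)=0$ for $q>0$.
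\item \textup{(\cite[Theorem 5.1]{DW})} A klt surface pair with standard coefficients over an $F$-finite field is strongly $F$-regular.
\item \textup{(\cite[Theorems G and I]{BMP})} Let $(Y,\Gamma)$ be a $\Q$-factorial klt threefold, projective over a base in which it has positive-dimensional image. Then the cone theorem holds. If $K_Y+\Gamma$ is pseudo-effective, then the steps of the $(K_Y+\Gamma)$-MMP exist and every sequence of them terminates.
\end{enumerate}
\end{thm}

The reference \cite{Bhu} is needed only for imperfect residue fields. We also use the MMP and abundance for surfaces over a field \cite{Ta1,Ta2}.

Kodaira's lemma and the Bertini theorem of \cite[\S2]{BMP} give the following, for $W$ a regular threefold projective over a local base.

\smallskip\noindent
(B) \emph{If $\Gamma$ is a $\Q$-divisor on $W$ with snc support and coefficients $<1$, and $A$ is nef and big, then there is $0\le\Xi\sim_\Q A$ such that all discrepancies of $(W,\Gamma+\Xi)$ are $>-1$.}

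\section{A Kawamata--Viehweg vanishing theorem for surfaces}

In this section $S$ is a normal $\Q$-factorial projective surface over a field $k$ of characteristic $p>5$. For a resolution $\sigma\colon\tilde S\to S$ and a $\Q$-divisor $L$, the Leray spectral sequence gives
\begin{equation}\label{leray}
H^1(S,\dn{-L})\subset H^1(\tilde S,\dn{-\sigma^*L}).
\end{equation}
We start with a variant of a well-known asymptotic vanishing.

\begin{lem}\label{asymp}
If $L$ is nef and big and $\tau\equiv0$, then $H^1(S,\dn{-mL-\tau})=0$ for all integers $m\gg0$.
\end{lem}

\begin{proof}
By \eqref{leray} we may assume that $S$ is regular. Put $L_m=mL+\tau$. The divisors $\{-L_m\}$ take finitely many values. Choose a sufficiently ample $A$, and then a sufficiently divisible $n$ with $nL\sim A+G$ and $G\ge0$. Fujita vanishing \cite{Kee} and duality give $H^1(S,G-\up{L_m})=0$ for $m\gg0$.

We remove the components of $G$ one at a time. By the restriction sequences, it suffices to show that for $m\gg0$ every $\Z$-divisor $0<G'\le G$ has a component $C$ with $(G'-\up{L_m})\cdot C<0$. Any component with $L\cdot C>0$ will do. If there is none, write $G'-\{-L_m\}=G_+-G_-$ with $G_\pm\ge0$ having no common component. Then $\Supp G_+=\Supp G'$, and $(G'-\up{L_m})\cdot G_+\le G_+^2<0$ by the Hodge index theorem.
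\end{proof}

A \emph{basket} is a finite list of pairs of integers $(b,r)$ with $0<2b\le r$. Put $\beta(x)=\{x\}(1-\{x\})$.

\begin{lem}\label{RR}
Suppose that $k$ is separably closed, $S$ is klt and $IK_S\sim0$ for an integer $I>0$. For a $\Z$-divisor $L$ put $\phi_m=\sum_{j=0}^{I-1}\chi(S,mL+jK_S)$ and $d=IL^2$. Then there is a basket such that, for all $m\in\Z$,
\begin{equation}\label{basket}
\phi_m=\phi_0+\frac d2m^2-\sum_{(b,r)}\frac r2\,\beta\Big(\frac{mb}r\Big).
\end{equation}
\end{lem}

\begin{proof}
Let $\sigma\colon\tilde S\to S$ be the minimal resolution, and let $C_i$ be the curves over a singular point $x$. As $x$ is a rational singularity, $C_i$ is an integral conic over $k_i=H^0(C_i,\sO)$ \cite[10.6]{Kol}. The field $k_i$ is separably closed and $p>2$, so $C_i\cong\PP^1_{k_i}$.

Put $a_{ij}=\deg_{k_i}(C_j|_{C_i})$, and let $-u_i\in(-1,0]$ be the discrepancy of $C_i$. Since $a_{ii}\le-2$, adjunction gives
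\[
\sum_{j\ne i}a_{ij}u_j=2+a_{ii}(1-u_i)\le2u_i.
\]
Suppose that $C_i$ meets $C_j$. If $u_i,u_j>0$, we get $a_{ij}a_{ji}\le4$. Otherwise $u_i=u_j=0$ and $a_{ii}=a_{jj}=-2$, and the same bound follows from negative definiteness. All degrees of finite extensions of $k$ are powers of $p$, so the intersection points are rational over $k_i$ and over $k_j$. Hence $\nu=[k_i:k]$ is independent of $i$. Since $\chi(\sO_{\sum C_i})>0$, the matrix $(a_{ij})$ is that of a tree of rational curves meeting transversally. By Grauert's criterion this weighted tree is the resolution graph of a complex singularity. That singularity is klt, so it is $\mathbb C^2/\Pi$ for a finite group $\Pi\subset GL_2(\mathbb C)$ without reflections.

For a $\Z$-divisor $G$ we have $\chi(S,G)=\chi(\tilde S,K_{\tilde S}+\up{\sigma^*(G-K_S)})$ by Theorem \ref{known}(2). Riemann--Roch on $\tilde S$ therefore gives
\[
\chi(S,G)=\chi(\sO_S)+\tfrac12G\cdot(G-K_S)+\sum_x\nu_xc_x(G),
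\]
where $c_x(G)$ depends only on $(a_{ij})$ and on the class of $G$ in the cokernel of this matrix. So $c_x$ can be computed on $\mathbb C^2/\Pi$. There the cokernel is the character group of $\Pi$, the canonical class is $\det^{\pm1}$, and by \cite{Kaw}
\[
c_x(\theta)=c_\Pi(\theta):=\frac1{|\Pi|}\sum_{g\ne1}\frac{\theta(g)-1}{\det(1-g)}.
\]
Let $\Pi_0=\Pi\cap SL_2(\mathbb C)$. Its index in $\Pi$ divides $I$, and orthogonality of characters gives
\[
\sum_{j=0}^{I-1}\big(c_\Pi(\theta^m{\det}^j)-c_\Pi({\det}^j)\big)=\frac I{[\Pi:\Pi_0]}\,c_{\Pi_0}(\theta^m).
\]
For the Du Val singularity $\mathbb C^2/\Pi_0$, the function $m\mapsto-c_{\Pi_0}(\theta^m)$ is a sum of terms $\frac r2\beta(mb/r)$ \cite[\S9]{Rei}. Explicitly, a nontrivial class of type $A_{r-1}$ gives one pair $(b,r)$. In types $D$ and $E$, a class of order two gives copies of $(1,2)$, a generator for $E_6$ gives two copies of $(1,3)$, and a generator for $D_{2n+3}$ gives $(1,4)$ and $n$ copies of $(1,2)$. Summing over $x$ proves the lemma.
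\end{proof}

\begin{lem}\label{num}
Let $\phi_m$ be integers satisfying \eqref{basket} for some basket and some $d>0$. If $\phi_0\le2$ and $\phi_m\ge0$ for $2\le m\le9$, then
\[
\phi_0+2\phi_1+\phi_2+\phi_3+\dots+\phi_9>0.
\]
\end{lem}

\begin{proof}
Put $u=\phi_0$, $w=\phi_0-\phi_1$ and $s_m=\phi_m+m^2w-u$. Write $x_+=\max(x,0)$. Since $\beta(x)=x-x^2+2\sum_{j\ge1}(x-j)_+$ for $x\ge0$, we have
\[
s_m=\sum_{(b,r)}s_m(b,r),\qquad s_m(b,r)=\binom m2b-\sum_{j\ge1}(mb-jr)_+ .
\]
Evaluating $s_6-s_4-2s_3-s_2$ in both ways gives
\[
\phi_0+2\phi_1-\phi_2-2\phi_3-\phi_4+\phi_6=\sum_{(b,r)}\big(2b+(4b-r)_+-(6b-r)_+\big).
\]
Each term on the right is non-negative, and it is zero only if $r\le4b$. The sum in the lemma exceeds the left side by $2\phi_2+3\phi_3+2\phi_4+\phi_5+\phi_7+\phi_8+\phi_9$.

Suppose that the lemma fails. Then $2b\le r\le4b$ for all pairs, $\phi_0+2\phi_1+\phi_6=0$, and $s_m=m^2w-u$ for $m=2,3,4,5,7,8,9$. The values $s_m(v_i)$ on eight vectors $v_1,\dots,v_8$ are as follows.
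\[
\begin{array}{c|cccccccc}
&(1,4)&(2,7)&(1,3)&(3,8)&(2,5)&(3,7)&(4,9)&(1,2)\\\hline
s_2&1&2&1&3&2&3&4&1\\
s_3&3&6&3&8&5&7&9&2\\
s_4&6&11&5&14&9&13&17&4\\
s_5&9&17&8&23&15&21&27&6\\
s_7&18&35&16&45&29&42&54&12\\
s_8&24&45&21&60&38&54&70&16\\
s_9&30&57&27&75&48&69&90&20
\end{array}
\]
Two consecutive vectors form a basis of $\Z^2$, and the functions $s_m$ with $m\le9$ are linear on the cone they span. Write each pair of the basket as a non-negative integral combination of two consecutive vectors, and let $n_i$ be the total coefficient of $v_i$. The table gives
\begin{align*}
n_4&=s_8-s_5-2s_4-s_3=3u-2w,\\
n_4+n_5+n_6+n_7&=s_5-s_4-s_3=u,\\
n_6+2n_7&=s_9-s_5-2s_4-3s_3=5u-3w,\\
n_2+n_6+n_7&=s_7-s_5-s_4-s_3=2u-w,\\
n_1+n_2&=s_4-s_3-2s_2=2u-w,\\
n_4+n_5+2n_6+3n_7+n_8&=3s_2-s_3=3w-2u.
\end{align*}
As $3u-2w=\phi_0+2\phi_1=-\phi_6\le0$, the first line forces $3u=2w$. The second gives $u\ge0$, so $(u,w)$ is $(0,0)$ or $(2,3)$. By \eqref{basket},
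\[
d=-2w+\sum_{(b,r)}(b-b^2/r).
\]
If $(u,w)=(0,0)$, then $s_2=0$, the basket is empty and $d=0$. If $(u,w)=(2,3)$, the equations and $s_2=10$ give $(n_i)=(1,0,2,0,1,1,0,2)$. So the basket consists of multiples of $v_1,v_3,v_8$ and of pairs in the cone of $v_5,v_6$ adding up to $(5,12)$. By the Cauchy--Schwarz inequality,
\[
d\le-6+\tfrac34+\tfrac43+1+\big(5-\tfrac{25}{12}\big)=0.
\]
Both cases contradict $d>0$.
\end{proof}

\begin{prop}\label{CY}
Suppose that $p>7$, $S$ is klt and $K_S\equiv0$. Then $H^1(S,-L)=0$ for every nef and big $\Z$-divisor $L$.
\end{prop}

\begin{proof}
We may assume that $k=H^0(S,\sO_S)$ is separably closed. By abundance the class of $K_S$ has finite order $I$. Suppose that $H^1(S,-L)\ne0$. By Lemma \ref{asymp}, after replacing $L$ by a suitable $mL-jK_S$, we may also assume that $H^1(S,-mL+jK_S)=0$ for all $m\ge2$ and all $j$. Define $\phi_m$ as in Lemma \ref{RR}. Serre duality gives $\phi_{-m}=\phi_m$ and $\phi_0\le2$, and so $\phi_m\ge0$ for $m\ge2$.

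Represent a nonzero class of $H^1(S,-L)$ by a cocycle $(g_{ab})$ on an affine cover $(U_a)$. As $H^1(S,-pL)=0$, we have $g_{ab}^p=f_a-f_b$ with $f_a\in H^0(U_a,-pL)$. The $f_a$ are not $p$-th powers in $K=k(S)$, since otherwise the class would vanish. So the elements $t_a=f_a^{1/p}$ generate one and the same extension $K'/K$ of degree $p$, and $t_a-t_b=g_{ab}$. For a $\Z$-divisor $G$, the formula
\[
\mathcal A(G)|_{U_a}=\bigoplus_{i=0}^{p-1}\sO_{U_a}(G+iL)\,t_a^i\subset K'
\]
therefore defines a reflexive sheaf on $S$. It has a filtration with quotients $\sO_S(G+iL)$, $0\le i\le p-1$.

Taking $p$-th powers maps $\mathcal A(G)$ injectively into $\sO_S(pG)$. Hence $H^0(\mathcal A(G))=0$ whenever $G\cdot L<0$. The coefficient of $t_a^{p-1}$ is a $K$-linear form $\lambda$ on $K'$ which does not depend on $a$. For $0\le i,j<p$, the value $\lambda(t_a^{i+j})$ is $1$ if $i+j=p-1$ and $0$ otherwise. So $\lambda$ gives
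\[
\mathcal Hom(\mathcal A(G),\omega_S)\cong\mathcal A\big(K_S-G-(p-1)L\big).
\]
For $G=-L+jK_S$ it follows that $H^0(\mathcal A(G))=H^2(\mathcal A(G))=0$, and thus $\chi(\mathcal A(G))\le0$. Summing over $j$ gives $\sum_{m=-1}^{p-2}\phi_m\le0$. As $p-2\ge9$, this contradicts Lemma \ref{num}.
\end{proof}

\begin{thm}\label{surf}
Let $B\ge0$ be a $\Q$-divisor on $S$ such that $M=-(K_S+B)$ is nef. If $p=7$, suppose that $M\not\equiv0$ or $\dn B\ne0$. Let $L$ be a nef $\Q$-divisor with $\{-L\}\le B$ and $\up L\cdot L>0$. Then $H^q(S,K_S+\up L)=0$ for $q>0$.
\end{thm}

\begin{proof}
If $k$ is not $F$-finite, we descend all data to a finitely generated subfield. For small $\epsilon>0$ we have $(L+\epsilon\{-L\})^2>0$, so $\up L$ is big. This settles $q=2$. The positive part of the Zariski decomposition of $\up L$ lies between $L$ and $\up L$. Replacing $L$ by it, we may assume that $L$ is nef and big and has degree zero on every component of $\{-L\}$.

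\emph{Step 1: a minimal model.} Let $\sigma\colon\tilde S\to S$ be a log resolution of $(S,B)$. Put $\tilde L=\sigma^*L$ and $K_{\tilde S}+\tilde B=\sigma^*(K_S+B)$. Let $\Gamma$ be the sum of the exceptional curves and of those components of $\sigma_*^{-1}B$ on which $\tilde L$ has degree zero. Then $\Gamma$ contains the support of $\{-\tilde L\}$. Let $\rho\colon(\tilde S,\Gamma)\to(S_1,\Gamma_1)$ be the result of a $(K_{\tilde S}+\Gamma)$-MMP.

Suppose that $K_{S_1}+\Gamma_1$ is nef. Write $K_{\tilde S}+\Gamma=\rho^*(K_{S_1}+\Gamma_1)+J$, where $J\ge0$ contains every contracted curve. Then
\[
\rho^*(K_{S_1}+\Gamma_1)\cdot\tilde L+J\cdot\tilde L=K_S\cdot L=-B\cdot L-M\cdot L,
\]
so the four outer terms vanish. By the Hodge index theorem, $K_{S_1}+\Gamma_1\equiv0$ and $M\equiv0$. Thus $J\equiv\Gamma-\tilde B$. Both divisors are supported on curves orthogonal to $\tilde L$, so they are equal. Hence the components of $\dn B$ belong to $\Gamma$ and are not contracted. In particular $\Gamma_1=0$ implies $p>7$. If $\Gamma_1\ne0$, we continue with a $K_{S_1}$-MMP.

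In all cases we obtain $\rho\colon\tilde S\to S_1$ with $S_1$ klt and $(S_1,\Gamma_1=\rho_*\Gamma)$ lc, such that one of the following holds:
\begin{enumerate}
\item[(i)] $p>7$, $\Gamma_1=0$ and $K_{S_1}\equiv0$;
\item[(ii)] $S_1$ is a del Pezzo surface of Picard rank one;
\item[(iii)] $S_1$ is fibered over a curve, the generic fiber $Q$ is a conic, and $\deg\Gamma_1|_Q\le2$.
\end{enumerate}

\emph{Step 2: moving a cohomology class to $S_1$.} Suppose that the theorem fails for $q=1$. By duality, \eqref{leray} and Lemma \ref{asymp}, some $N=p^e\tilde L$ satisfies $H^1(\tilde S,\dn{-N})\ne0=H^1(\tilde S,\dn{-pN})$. So the torsion-free sheaf
\[
\mathcal B=\operatorname{coker}\big(\sO_{\tilde S}(\dn{-N})\to\Fr_*\sO_{\tilde S}(\dn{-pN})\big)
\]
has a nonzero section. Define $\mathcal B_1$ on $S_1$ in the same way from the nef and big divisor $N_1=\rho_*N$.

By Theorem \ref{known}(4) for $(S_1,(1-\frac1p)\Gamma_1)$, the map $\sO_{S_1}\to\Fr_*\sO_{S_1}((p-1)\Gamma_1)$ splits locally. Since $\dn{-pN_1}\le p\dn{-N_1}+(p-1)\Gamma_1$, the map defining $\mathcal B_1$ splits locally too, and $\mathcal B_1$ is reflexive. It agrees with $\mathcal B$ away from finitely many points of $S_1$, so it has a nonzero section. As $H^0(S_1,\dn{-pN_1})=0$, we get $H^1(S_1,\dn{-N_1})\ne0$.

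This contradicts Proposition \ref{CY} in case (i), and Theorem \ref{known}(1) in case (ii). In case (iii) we restrict the section to $Q$, and find that Frobenius is not injective as a map $H^1(Q,\dn{-N_1})\to H^1(Q,\dn{-pN_1})$. But $p>2$, so $(Q,\Gamma_1|_Q)$ is geometrically $\PP^1$ with at most two reduced points. This pair is globally $F$-split, so the map is injective.
\end{proof}

\section{Existence of dlt models along a segment of divisors}\label{models}

Suppose that $f$ satisfies $(*)$. Our theorems can be checked after completing $f_*\sO_X$ at a closed point, and their hypotheses are preserved by this regular base change. So in this section and the next, $Z=\Spec R$ for a complete normal local domain $(R,\mathfrak m,k)$, and $H^0(X,\sO_X)=R$. Positivity is meant over $Z$. A subvariety is \emph{vertical} if it lies in the closed fiber.

Fix a log resolution $\mu\colon V\to X$, and write $K_V+\Delta_V=\mu^*(K_X+\Delta)$. Fix a $\Q$-divisor $P$ on $V$ such that
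\begin{equation}\label{P}
P\text{ is nef and big},\qquad P\equiv_X0,\qquad\mu_*\{-P\}\le\Delta.
\end{equation}
We shall replace $V$ by blow-ups along regular centers having normal crossings with the snc divisors at hand, and $P$ by its pull-back. This preserves \eqref{P}. By Theorem \ref{known}(2) it does not change $H^q(V,K_V+\up P)$.

\begin{lem}\label{boundary}
After blowing up $V$, there are an $\mathfrak m$-primary ideal $\mathfrak a$ with $\mathfrak a\sO_V=\sO_V(-\Phi)$ and a rational number $c\ge0$ with the following properties.
\begin{enumerate}
\item $B=\Delta_V+c\Phi$ has snc support and coefficients at most one, and $M=-(K_V+B)$ is nef.
\item The sum $\Sigma$ of the components of $B$ of coefficient one has a vertical component.
\item If $p=7$, then every vertical component $E$ of $\Sigma$ meets $\Sigma-E$ or satisfies $M|_E\not\equiv0$.
\end{enumerate}
\end{lem}

\begin{proof}
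The divisor $-\Phi$ is globally generated. So (1) and (2) hold if we take $\mathfrak a=\mathfrak m$ and the largest possible $c$.

Let $p=7$; then $c>0$ by $(*)$. Call a vertical component of $\Sigma$ \emph{bad} if it violates (3). Our blow-ups do not change the set of bad components. Let $E$ be bad, with valuation $v$. The field $k(E)$ has transcendence degree two over $k$. By $(*)$ it has transcendence degree at most one over the residue field of the restriction of $v$ to $\operatorname{Frac}R$. So there are $g,h\in\mathfrak m$ with $v(g)=v(h)=e$ such that $g/h$ restricts to a non-constant function on $E$. Put
\[
\mathfrak a'=\mathfrak a^e+\big(g^{v(\mathfrak a)},h^{v(\mathfrak a)}\big),\qquad c'=c/e,
\]
and blow up so that $\Phi'$, $B'$, $M'$ are defined. Then $G=c\Phi-c'\Phi'$ is effective and does not contain $E$. We have $B'=B-G$ and $M'=M+G$, and (1) and (2) still hold. A component that is bad for $B'$ is disjoint from $G$, so it is bad for $B$. Moreover $-\Phi'|_E\not\equiv0$ by the choice of $g$ and $h$, so $E$ is no longer bad. We conclude by induction on the number of bad components.
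\end{proof}

We treat $M$ as the nef part of a generalized pair, in the sense of Birkar and Zhang \cite{BZ}.

\begin{definition}
A \emph{good model} is a birational contraction $\psi\colon V\dashrightarrow Y$ over $Z$, with $Y$ normal, $\Q$-factorial and projective over $Z$, which is an isomorphism at the generic point of every stratum of $\Sigma$ and contracts every $\mu$-exceptional divisor not in $\Sigma$.
\end{definition}

On a good model $B_Y=\psi_*B$ is effective. Moreover $\{-\psi_*P'\}\le B_Y$ whenever $P-P'$ is supported on $\Sigma$.

\begin{lem}\label{dlt}
If $Y$ is a good model, then $(Y,B_Y)$ is dlt. Let $S$ be the normalization of a vertical component $E$ of $\dn{B_Y}$. Then $S$ is $\Q$-factorial, and there is $B_S\ge\Diff_S(B_Y-E)$ such that $(S,B_S)$ satisfies the hypotheses of Theorem \ref{surf}.
\end{lem}

\begin{proof}
Let $a\colon W\to V$ and $b\colon W\to Y$ be a common resolution. Since $M$ is nef, the negativity lemma gives $a^*(K_V+B)=b^*(K_Y+B_Y)+G$ with $G\ge0$ exceptional over $Y$. So $(Y,B_Y)$ is lc, and each of its lc places is centered on a stratum of $\Sigma$. At the generic point of such a stratum $\psi$ is an isomorphism, so the pair is dlt.

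By adjunction $S$ is klt, hence $\Q$-factorial. Let $E_W$ be the strict transform of $E$, and put $B_S=\Diff_S(B_Y-E)+b_*(G|_{E_W})$. Then $-(K_S+B_S)$ is the push-forward of $a^*M|_{E_W}$. It is therefore nef, and it is numerically trivial only if $a^*M|_{E_W}$ is. The condition for $p=7$ follows from Lemma \ref{boundary}(3).
\end{proof}

\begin{lem}\label{open}
Let $\psi\colon V\dashrightarrow Y$ be a birational contraction to a $\Q$-factorial threefold projective over $Z$, which restricts to an open immersion on $U\subset V$. Let $J\sim_\Q A+G$ with $A$ ample and $G\ge0$ disjoint from $U$. Then:
\begin{enumerate}
\item a birational contraction morphism of $Y$ for which $-\psi_*J$ is relatively ample is an isomorphism on $\psi(U)$;
\item $\psi_*J$ is big on every vertical prime divisor meeting $\psi(U)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $H$ be an ample $\Q$-divisor on $Y$, so small that $A-\psi_*^{-1}H$ is ample. For each point $y\in U$, this last divisor is $\Q$-linearly equivalent to an effective divisor avoiding $y$. Hence $\psi_*J\sim_\Q H+G_y$ with $G_y\ge0$ avoiding $\psi(y)$. Both claims follow.
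\end{proof}

\begin{prop}\label{mmp}
After blowing up $V$, there is a good model $Y_0$ which maps to $X$ and such that $P$ and its push-forward to $Y_0$ have the same pull-back to a common resolution. Moreover, for every integer $T>0$ there are a $\Q$-divisor $F\ge0$ with support $\Sigma$, rational numbers $0=t_0\le\dots\le t_{r+1}=T$, and good models $Y_1,\dots,Y_r$ with the following properties. Here $P_{t,i}$ is the push-forward of $P-tF$ to $Y_i$.
\begin{enumerate}
\item The vertical components of $F$ have coefficient at least one. As $t$ increases in $[0,T]$, each jump of $\up{P-tF}$ subtracts a single vertical component of $\Sigma$.
\item For $t\in[t_i,t_{i+1}]$ the divisor $P_{t,i}$ is nef. If also $t>0$, it is big on each vertical component of $\dn{B_{Y_i}}$.
\item $P_{t_i,i-1}$ and $P_{t_i,i}$ have the same pull-back to a common resolution.
\end{enumerate}
\end{prop}

\begin{proof}
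By prime avoidance, choose $0\ne h\in\mathfrak m$ which does not vanish identically on any non-vertical stratum of $\Sigma$. Blowing up $V$ preserves this property. So by Kodaira's lemma we may assume that
\[
P\sim_\Q A+G_1+G_2,\qquad\operatorname{div}(h)=H_1+H_2,
\]
where $A$ is ample, and the $G_i$ and $H_i$ are effective and form an snc divisor together with $B$ and the exceptional divisor of $\mu$. Here $G_1$ and $H_1$ are supported on $\Sigma$, and $G_2$ and $H_2$ have no component in $\Sigma$. The support of $H_1$ is the vertical part of $\Sigma$. Perturbing $A$, we arrange that $\Supp G_1=\Sigma$.

Choose $N\ge0$, whose components are exactly the $\mu$-exceptional divisors not in $\Sigma$, such that $B+N$ has coefficients in $[0,1)$ outside $\Sigma$. By the snc condition, $U=V\setminus\Supp(N+G_2+H_2)$ contains the generic points of all strata of $\Sigma$.

\emph{The model $Y_0$.} For small rational $\epsilon>0$ put
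\[
J=N+\epsilon(P-G_1)=K_V+(B+N-\epsilon G_1)+(M+\epsilon P).
\]
By (B), $J$ is $\Q$-linearly equivalent to the log canonical divisor of a klt pair. Let $Y_0$ be the result of a $J$-MMP over $X$. Since $J\sim_\Q\epsilon A+N+\epsilon G_2$, every step is an isomorphism on $U$ by Lemma \ref{open}. The claim about pull-backs of $P$ follows from $P\equiv_X0$ and the negativity lemma. On $Y_0$, the divisor $\epsilon G_1-N$ is anti-nef over $X$ and has effective push-forward, so it is effective. Thus $N$ has been contracted, and $Y_0$ is a good model.

\emph{The divisor $F$.} Put $F=H_1+\delta G_1$, with $0<\delta<1/T$ so small that $\up{P-tF}$ does not jump along any non-vertical divisor for $t\le T$. Simultaneous jumps along two vertical components at a time $t\in(0,T]$ impose one of finitely many nontrivial linear conditions on the coefficients of $G_1$. So (1) holds after a small perturbation of $G_1$ and $A$. For $0<t\le T$ we have
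\begin{equation}\label{big}
P-tF\sim_\Q\big((1-t\delta)P+t\delta A\big)+t\delta G_2+tH_2,
\end{equation}
and the divisor in parentheses is ample.

\emph{A klt pair on $Y_0$.} Let $a\colon W\to V$ and $b\colon W\to Y_0$ be a common log resolution, and write $K_W+B_W=a^*(K_V+B)$. Let $F_0$ be the push-forward of $F$ to $Y_0$, and choose a rational $\lambda>0$ with $\lambda TF_0\le B_{Y_0}$. Each component of $B_W$ of coefficient one appears in $b^*F_0$. By (B) there is $0\le\Xi\sim_\Q a^*(M+\lambda P)$ such that $\Gamma_W=B_W-\lambda Tb^*F_0+\Xi$ has discrepancies $>-1$. We have $K_W+\Gamma_W\sim_\Q\lambda b^*P_{T,0}$. So $\Gamma=b_*\Gamma_W$ is effective and big, $(Y_0,\Gamma)$ is klt, and $K_{Y_0}+\Gamma\sim_\Q\lambda P_{T,0}$.

\emph{The other models.} We run a $(K_{Y_0}+\Gamma)$-MMP over $Z$ as follows. Suppose that $Y_i$ and $t_i$ have been constructed, with $P_{t_i,i}$ nef. Let $t_{i+1}$ be the largest $t\in[t_i,T]$ for which $P_{t,i}$ is nef. As the boundary is big and klt, there are only finitely many $P_{T,i}$-negative extremal rays. So $t_{i+1}$ is rational, and if $t_{i+1}<T$, then $P_{t_{i+1},i}$ is trivial on one of these rays. Let $Y_{i+1}$ be its divisorial contraction or flip. This gives (3). The process stops by Theorem \ref{known}(5), because $P-TF$ is big. By \eqref{big} and Lemma \ref{open}, all the $Y_i$ are good models and (2) holds.
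\end{proof}

\section{Vanishing theorems for contractions of threefolds}

We keep the notation of Section \ref{models}. The first lemma is a form of the restriction sequence of Hacon and Witaszek \cite{HW}.

\begin{lem}\label{restr}
Let $Y$ be a good model, and let $S$ be the normalization of a vertical component $E$ of $\dn{B_Y}$. Let $L$ be a $\Q$-divisor on $Y$ with $\{-L\}\le B_Y-E$. Suppose that $L_S=L|_S$ is nef and $\up{L_S}\cdot L_S>0$. Let $b\colon W\to Y$ be a log resolution of $(Y,B_Y)$, and let $E_W$ be the strict transform of $E$. Then for $q>0$ we have $H^q(E_W,K_{E_W}+\up{b^*L_S})=0$, and the map
\[
H^q(Y,K_Y+\up L)\to H^q(Y,K_Y+E+\up L)
\]
is surjective.
\end{lem}

\begin{proof}
The pair $(Y,E+\{-L\})$ is plt. At a codimension one point of $S$, the different $\Diff_S(0)$ has coefficient $1-\frac1m$ for some $m$ such that $m\up L$ is Cartier there \cite[3.35--3.36]{Kol}. Hence
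\[
\{-L_S\}\le\{-\up L|_S\}+\{-L\}|_S\le\Diff_S(\{-L\}).
\]
So $(S,\{-L_S\})$ is klt, and $H^q(S,K_S+\up{L_S})=0$ by Lemma \ref{dlt} and Theorem \ref{surf}. The first claim follows from Theorem \ref{known}(2).

Now push forward the restriction sequence of $\sO_W(K_W+E_W+\up{b^*L})$ to $E_W$. By Theorem \ref{known}(2) and the plt property, the result is an exact sequence
\[
0\to\sO_Y(K_Y+\up L)\to\sO_Y(K_Y+E+\up L)\to\sO_S(K_S+\up{L_S})\to0,
\]
where the last term is viewed as a sheaf on $Y$. The second claim follows.
\end{proof}

\begin{cor}\label{divisor}
Let $(V,P)$ be any log resolution and divisor satisfying \eqref{P}. Let $E\subset V$ be a vertical prime divisor with coefficient one in $\Delta_V$ and integral coefficient in $P$. If $\up{P|_E}\cdot P|_E>0$, then $H^q(E,K_E+\up{P|_E})=0$ for $q>0$.
\end{cor}

\begin{proof}
Apply Lemma \ref{restr} to the push-forward of $P$ to $Y_0$, taking $W$ to dominate $V$. The intersection number does not depend on the model of $E$, by the projection formula. Neither does the cohomology, by Theorem \ref{known}(2).
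\end{proof}

\begin{prop}\label{nadel}
If $P$ satisfies \eqref{P}, then $H^q(V,K_V+\up P)=0$ for $q>0$.
\end{prop}

\begin{proof}
Blow up $V$ as in Lemma \ref{boundary} and Proposition \ref{mmp}, and put $\mathcal F=\sO_V(K_V+\up P)$. By \cite[3.3.2]{EGA} there is $n$ such that the image of $H^q(V,\mathcal F(-n\Phi))$ in $H^q(V,\mathcal F)$ lies in $\mathfrak mH^q(V,\mathcal F)$. By Nakayama's lemma, it suffices to show that this image is all of $H^q(V,\mathcal F)$.

Apply Proposition \ref{mmp} with an integer $T$. Let $a\colon W\to V$ be a common log resolution of $(V,B)$ and all $(Y_i,B_{Y_i})$. For $t\in[t_i,t_{i+1}]$ let $P_t$ be the pull-back of $P_{t,i}$ to $W$. This is well defined and decreasing in $t$, and $P_0=a^*P$. By Theorem \ref{known}(2),
\[
H^q(W,K_W+\up{P_t})=H^q(Y_i,K_{Y_i}+\up{P_{t,i}})
\]
for rational $t\in[t_i,t_{i+1}]$, compatibly with the maps induced by inclusions of sheaves. At each jump of $\up{P_{t,i}}$ we can apply Lemma \ref{restr} with $L=P_{t,i}$. Hence
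\begin{equation}\label{onto}
H^q(W,K_W+\up{P_T})\to H^q(W,K_W+\up{a^*P})=H^q(V,\mathcal F)
\end{equation}
is surjective. It remains to show that $P_T\le a^*(P-n\Phi)$ for $T\gg0$, since then \eqref{onto} factors through $H^q(V,\mathcal F(-n\Phi))$.

This is the usual argument for Izumi's inequality. Write $P_T=a^*P-N$ with $N\ge0$, and put $N_V=a_*N$. Since $P_T$ is nef, $N-a^*N_V$ is effective and $a$-exceptional. So $a^*(P-N_V)$ is the sum of a nef divisor and an effective exceptional divisor. Fix an ample divisor $A$ on $V$. Then $(P-N_V)\cdot\Gamma\cdot A\ge0$ for every component $\Gamma$ of $\Phi$.

Let $n_\Gamma$ be the coefficient of $\Gamma$ in $N_V$. If $\Gamma'$ is another component of $\Phi$ meeting $\Gamma$, we obtain
\[
n_{\Gamma'}\,(\Gamma'\cdot\Gamma\cdot A)\le P\cdot\Gamma\cdot A+n_\Gamma\,|\Gamma^2\cdot A|,\qquad\Gamma'\cdot\Gamma\cdot A>0.
\]
The support of $\Phi$ is the closed fiber, which is connected. So $\max n_\Gamma\le C(1+\min n_\Gamma)$ for a constant $C$ independent of $T$. A vertical component $E$ of $\Sigma$ has $n_E\ge T$. Hence $N_V\ge n\Phi$ for $T\gg0$, as required.
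\end{proof}

The next two statements deal with one-dimensional lc centers.

\begin{lem}\label{genus}
Let $g\colon S\to C$ be a surjective morphism from a regular projective surface to a projective curve over $k$, whose generic fiber $Q$ has $\deg K_Q=0$. Let $L$ be a $\Q$-divisor on $S$, numerically equivalent to the pull-back of an ample divisor, with $L|_Q$ integral. Then $H^1(S,\dn{-L})\to H^1(Q,-L)$ is zero.
\end{lem}

\begin{proof}
We may assume that $g_*\sO_S=\sO_C$. Then $Q$ is smooth of genus one, since $p>3$ \cite{PW}. If $L|_Q\not\sim0$, the target vanishes. Otherwise Zariski's lemma lets us assume that $L=g^*A$ for an ample $\Q$-divisor $A$.

Choose a smooth projective curve $C'$ over $\bar k$ dominating $C$, over which $Q$ has a rational point and $A$ becomes an integral divisor $A'$. Let $g'\colon S'\to C'$ be a smooth projective model of the base change of $Q$ which maps to $S$. A class with nonzero restriction to $Q$ gives a nonzero section of $R^1g'_*\sO_{S'}\otimes\sO_{C'}(-A')$. But $g'$ is an elliptic fibration with a section, so $R^1g'_*\sO_{S'}$ is a line bundle of degree $-\chi(\sO_{S'})\le0$. This is a contradiction.
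\end{proof}

Now let $L=D-(K_X+\Delta')$ be ample, as in Theorem \ref{main}. Then $P=\mu^*L$ satisfies \eqref{P}. Let $\Lambda=\mu_*^{-1}\dn{\Delta'}$. Let $E$ be the sum of the $\mu$-exceptional divisors with coefficient one in $\Delta_V$ and integral coefficient in $P$.

Call a component of $E$ an \emph{end} if it maps onto a vertical curve $C\subset X$ and its intersection with $\Supp\{-P\}$ dominates $C$. Blow up in turn the pairwise intersections of the original components of $\Lambda+E$. The new divisors belong to $E$ and are not ends. So we may assume that the ends and the components of $\Lambda$ are pairwise disjoint.

\begin{prop}\label{curves}
Let $C\subset X$ be a vertical curve, and let $E_C$ be the sum of the components of $E$ with image $C$. Put $\mathcal K_C=\omega_{E_C}(\up P+\Lambda)$. Then $H^1(C,\mu_*\mathcal K_C)=0$.
\end{prop}

\begin{proof}
Let $\eta$ be the generic point of $C$, and put $\mathcal N=\sO_{E_C}(\dn{-P}-\Lambda)$. By duality, restriction to the fiber over $\eta$ factors as
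\[
H^1(E_C,\mathcal N)\twoheadrightarrow\Hom(\mu_*\mathcal K_C,\omega_C)\hookrightarrow H^1(E_{C,\eta},\mathcal N).
\]
The first map is dual to the inclusion $H^1(C,\mu_*\mathcal K_C)\subset H^1(E_C,\mathcal K_C)$. So we must show that the restriction map is zero.

Write $E_C=E'+E''$, where $E''$ is the sum of the ends in $E_C$, and put $\Lambda'=\Lambda+E''$. On an end we have $\up P\cdot P=\{-P\}\cdot P>0$. So $H^1(E'',\mathcal N)=0$ by Corollary \ref{divisor} and duality. Hence every class in $H^1(E_C,\mathcal N)$ comes from a class
\[
\xi\in H^1(E',\dn{-P}-\Lambda').
\]
We show that $\xi$ vanishes on each connected component of $E'_\eta$. On $E'_\eta$ the divisor $-P$ is integral, and it defines a numerically trivial line bundle $\mathcal P$.

Let $Q=E_{i,\eta}$ be an irreducible component of $E'_\eta$. The divisor $K_Q+(\Delta_V-E_i)|_Q$ has degree zero. Moreover $(\Delta_V-E_i)|_Q$ is effective. Indeed, $c=0$ in Lemma \ref{boundary} because $E_i$ is vertical, so this divisor is the restriction of the different on the crepant dlt model $(Y_0,B_{Y_0})$. Call a point of $Q$ \emph{special} if it lies on $\Lambda'$ or on another component of $E'$. Special points have coefficient one in $(\Delta_V-E_i)|_Q$. So there are two cases.

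If $\deg K_Q=0$, then $Q$ has no special points. It is then a connected component of $E'_\eta$, and $\xi|_Q=0$ by Lemma \ref{genus}.

Otherwise $Q$ is a conic over $H^0(Q,\sO_Q)$, and its special points have total degree at most two. Let $\Omega$ be a connected component of $E'_\eta$ made of such conics. We claim that
\[
\Fr^e\colon H^1(\Omega,\mathcal P(-\Lambda'))\to H^1(\Omega,\mathcal P^{p^e}(-\Lambda'))
\]
is injective. To check this, extend $k(C)$ to its separable closure and take a connected component. Its irreducible components $Q_j$ are projective lines over purely inseparable extensions of this closure. As $p>2$, their special points are rational, so all these extensions are one field $\kappa$. The source of $\Fr^e$ is the cokernel of the $\kappa$-linear map
\[
\bigoplus_jH^0(Q_j,\mathcal P)\to\bigoplus_{y\text{ special}}\mathcal P|_y.
\]
The target is the cokernel of its base change along $\Fr^e\colon\kappa\to\kappa$. This proves the claim.

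On the other hand, $\Fr^e(\xi)$ is a class in $H^1(E',\mathcal N_e)$, where $\mathcal N_e=\sO_{E'}(\dn{-p^eP}-\Lambda')$. Each $\mathcal N_e$ is one of finitely many line bundles, twisted by $\mu^*\sO_X(-m_eL)$ with $m_eL$ Cartier and $m_e\to\infty$. As $L$ is ample, every global section of $R^1\mu_*\mathcal N_e$ on $C$ is torsion for $e\gg0$. So $\Fr^e(\xi)$ vanishes over $\eta$, and therefore $\xi|_\Omega=0$.
\end{proof}

\section{Main Theorems}

\begin{proof}[Proof of Theorem \ref{res}]
We may assume that $Z$ is as in Section \ref{models}. The divisor $P$ satisfies \eqref{P}, and $D=K_V+\up P+\dn\Theta$. By the restriction sequences and induction on the number of components of $\dn\Theta$, it suffices to show that $H^q(W,K_W+\up{P|_W})=0$ for $q>0$, where $W$ is $V$ or a stratum of $\dn\Theta$.

For $W=V$ this is Proposition \ref{nadel}. For a vertical surface it is Corollary \ref{divisor}, and for a non-vertical surface it is Theorem \ref{known}(3). On a vertical curve $\up{P|_W}$ has positive degree. All remaining strata are finite over $Z$.
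\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $Z$ is as in Section \ref{models}, and we use the notation introduced before Proposition \ref{curves}. Put $D_V=K_V+\up P+\Lambda+E$, so that $\mu_*D_V=D$.

We first check that $\mu_*\sO_V(D_V)=\sO_X(D)$. A local section $u$ of $\sO_X(D)$ satisfies $\operatorname{div}(u)+K_X+\Delta+L\ge0$. Pulling back gives $\operatorname{div}(u)+K_V+\dn{\Delta_V+P}\ge0$. This suffices, since $\dn{\Delta_V+P}\le\up P+E$ along exceptional divisors.

Theorem \ref{res} applies to $D_V-E$, both over $Z$ and over $X$. Hence there is an exact sequence
\[
0\to\mu_*\sO_V(D_V-E)\to\sO_X(D)\to\mu_*\sO_E(D_V)\to0,
\]
whose first term has no higher cohomology. The last term is supported in dimension at most one. It contains $\bigoplus_C\mu_*\mathcal K_C$, where $C$ runs over the vertical curves in $\mu(E)$. This subsheaf has no higher cohomology by Proposition \ref{curves}. The support of the quotient contains no vertical curve, so it is finite over $Z$. Thus $H^q(X,D)=0$ for $q>0$.
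\end{proof}

\begin{cor}\label{GR}
Let $(X,\Delta)$ be a log canonical threefold. Suppose that its closed points have residue characteristic $p>7$, or that $p>5$ and no closed point is an lc center. Let $\mu\colon V\to X$ be a log resolution, and let $D\equiv_XK_V+\Theta$ be a $\Z$-divisor, with $\Theta\ge0$, $\mu_*\Theta\le\Delta$ and $\dn{\Exc(\Theta)}=0$. Then $R^q\mu_*\sO_V(D)=0$ for $q>0$.

Consequently, for a log resolution $\mu\colon V\to X$ of a log canonical pair of any dimension over a field of characteristic $p>7$, the sheaves $R^q\mu_*\omega_V$ with $q>0$ are supported in codimension at least four.
\end{cor}

\begin{proof}
No stratum of $\dn\Theta$ lies in the exceptional divisor, so Theorem \ref{res} applies with $f=\mathrm{id}_X$. For the second claim, localize at a point of codimension three; its residue field is allowed to be imperfect. Points of smaller codimension are covered by \cite[10.4]{Kol}.
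\end{proof}

\begin{cor}\label{apps}
Suppose that $f$ satisfies $(*)$.
\begin{enumerate}
\item If $-(K_X+\Delta)$ is $f$-ample, then $R^qf_*\sO_X=0$ for $q>0$.
\item If $(X,\Delta')$ is klt, then Theorem \ref{main} holds with ``$f$-nef and $f$-big'' in place of ``$f$-ample''.
\item Let $Z$ be the spectrum of a discrete valuation ring, $X_k$ the possibly non-reduced closed fiber, and $\mathcal L$ an ample line bundle on $X$. Then $H^q(X_k,\mathcal L)=0$ for $q>0$, and every section of $\mathcal L|_{X_k}$ lifts to $X$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) is Theorem \ref{main} with $D=0$. Part (2) follows from Theorem \ref{res} and Theorem \ref{known}(2). For (3), apply Theorem \ref{main} with $\Delta'=\Delta$ and use the sequence $0\to\mathcal L\to\mathcal L\to\mathcal L|_{X_k}\to0$.
\end{proof}

We end with the examples announced in the introduction. Quotients by vector fields are a standard source of such examples; see \cite{RS,Pos}.

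\begin{example}\label{ex}
Let $(n,p)$ be $(3,7)$ or $(4,11)$, so that $p-1=1+2+\dots+n$. Let $k$ be algebraically closed of characteristic $p$. The derivation $\partial=\sum x_i^2\,\partial/\partial x_i$ of $k[x_1,\dots,x_n]$ has degree one and satisfies $\partial^p=0$. It preserves the ring $A=k[e_1,\dots,e_n]$ of symmetric polynomials. Consider
\[
\pi\colon\PP=\Proj A=\PP(1,2,\dots,n)\longrightarrow S_n=\Proj A^\partial.
\]

\emph{The variety $S_n$ is klt.} On the chart $x_1\ne0$ of $\PP^{n-1}$, with $y_i=x_i/x_1$, the vector field $\delta=x_1^{-1}\partial=\sum_{i\ge2}(y_i^2-y_i)\,\partial/\partial y_i$ satisfies $\delta^p=\delta$. So its ring of constants is a direct summand of $k[y_2,\dots,y_n]$. As $p>n$, taking invariants of the symmetric group again gives a direct summand. Thus $S_n$ is strongly F-regular. Being normal and a finite image of $\PP^{n-1}$, it is $\Q$-factorial of Picard rank one. Hence it is klt \cite{HaW}.

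\emph{Its canonical class is numerically trivial.} On $\PP^{n-1}$ the vector field has finitely many zeros and is tangent to the hyperplanes $x_i=x_j$. These are the ramification divisors of $\PP^{n-1}\to\PP$, and they map separably onto their image. So the map $\sO_\PP(-1)\to T_\PP$ given by $\partial$ vanishes along no divisor. The canonical bundle formula for quotients by vector fields \cite{RS} gives $\pi^*K_{S_n}\sim K_\PP+\sO_\PP(p-1)\sim0$.

\emph{Kodaira vanishing fails on $S_n$.} We have $\partial e_j=e_1e_j-(j+1)e_{j+1}$, with $e_{n+1}=0$. So $\partial$ vanishes only at the origin of $\Spec A$. At any other closed point $y$, choose $u\in A$ with $u(y)=0\ne\partial u(y)$. Then $\partial^{p-1}(u^{p-1})$ does not vanish at $y$. Hence neither does $\partial^{p-1}v$ for some homogeneous $v$. The element $t=\partial^{p-2}v/\partial^{p-1}v$ has degree $-1$ and satisfies $\partial t=1$.

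So $1$ lies locally in the image of $\partial\colon\pi_*\sO_\PP(-1)\to\pi_*\sO_\PP$. Since $H^0(\PP,\sO(-1))=0$, the kernel of this map has nonzero $H^1$. The kernel is reflexive of rank one, say $\sO_{S_n}(-L)$. Its pull-back maps nontrivially to $\sO_\PP(-1)$, so $L$ is ample. By duality,
\[
H^{n-2}(S_n,K_{S_n}+L)\ne0.
\]

The projection $S_3\times\mathbb A^1\to\mathbb A^1$ therefore shows that the bound $p>7$ in Theorem \ref{main} is optimal. The threefold $S_4$ shows that the hypothesis $\dim f(X)>0$ cannot be dropped.
\end{example}

\end{document}
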